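\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Div}{\mathop{\rm div}}
\newcommand{\pp}{{\rm P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of well-posedness of the Euler equation\\
with spatially quasi-periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sun and Topalov on the
local well-posedness of the Euler equation in the spaces $Q^{l,s}_\Om$ of
quasi-periodic vector fields. The argument works directly with Fourier
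coefficients. Existence and continuous dependence both follow from one inequality
for the Galerkin approximations. The proof covers every real $l\ge 0$, in place of
the integers $l\ge 2$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u$ and the pressure $\pp$ of an ideal incompressible fluid filling
$\R^n$, $n\ge 2$, obey the Euler equation
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla\pp,\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Sun and Topalov \cite[Theorem 1.1]{ST} showed that this problem is locally well
posed for quasi-periodic data of finite smoothness, with no Diophantine condition
on the frequencies. We reprove their theorem using only the Cauchy--Schwarz, Young
and Gronwall inequalities and ordinary differential equations in finite dimensions.

We first recall the setting of \cite{ST}. Let $M\ge n$, let $\T^M:=\R^M/\Z^M$, and
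let $\Om:\R^n\to\R^M$ be a linear map of rank $n$ subject to the
{\em non-resonance condition}
\begin{itemize}
\item[{\bf (NC)}] {\em The points $\Om x\bmod\Z^M$, $x\in\R^n$, form a dense subset
of $\T^M$.}
\end{itemize}

\begin{Def}\label{def:qp}
By a {\em quasi-periodic} function (or vector field) we mean one of the form
$f(x)=F(\Om x\bmod\Z^M)$, with $F$ continuous on $\T^M$ and taking values in $\R$
(or in $\R^n$).
\end{Def}

\noindent By (NC), $f$ determines $F$, so we may write $\wh f_m$, $m\in\Z^M$, for
the Fourier coefficients of $F$. The {\em mean value} of $f$ is $\wh f_0$, and its
Fourier series is
\[
\sum_{m\in\Z^M}\wh f_m\,e^{i(\La_m,x)},\qquad
\text{where }\La_\xi:=2\pi\Om^T\xi\ \text{ for }\xi\in\R^M .
\]
The Euclidean product $(\cdot,\cdot)$ is extended to $\C^n$ bilinearly. Note that
$\La_m\ne0$ for $m\in\Z^M\setminus\{0\}$, since a non-trivial character of $\T^M$
cannot equal $1$ on a dense set.

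\medskip

\noindent{\em The spaces $Q^{r,s}_\Om$:}
Put $\jb{\xi}:=\sqrt{1+|\xi|^2}$. For real $s>M/2+1$ and $r\ge-1$, let
$Q^{r,s}_\Om$ be the space of quasi-periodic functions with
\begin{equation}\label{eq:norm}
\|f\|_{r,s}:=\Big(\sum_{m\in\Z^M}\jb{\La_m}^{2r}\jb{m}^{2s}|\wh f_m|^2\Big)^{1/2}
<\infty .
\end{equation}
We use the same symbol for vector fields. The space $Q^s_\Om:=Q^{0,s}_\Om$
corresponds to $F\in H^s(\T^M)$, and the index $r$ counts further derivatives in
$x$. For integer $r\ge0$ these are the spaces of \cite{ST}; see
Remark \ref{rem:same_spaces}.

\begin{Th}\label{th:euler}
Let $s>M/2+1$ and $l\ge0$ be real numbers. For every $\rho>0$ there is $T>0$ such
that the following holds for the set $X_\rho$ of divergence free fields
$u_0\in Q^{l,s}_\Om$ with $\|u_0\|_{l,s}<\rho$.
\begin{itemize}
\item[(i)] For each $u_0\in X_\rho$, problem \eqref{eq:euler} has exactly one solution
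\begin{equation}\label{eq:class}
u\in C\big([-T,T],Q^{l,s}_\Om\big)\cap C^1\big([-T,T],Q^{l-1,s}_\Om\big)
\end{equation}
whose pressure is, at every time, an element of $Q^s_\Om$ of mean value zero.
\item[(ii)] This pressure lies in $C\big([-T,T],Q^{l+1,s}_\Om\big)$.
\item[(iii)] The map $u_0\mapsto u$ is continuous from $X_\rho$ to the space in
\eqref{eq:class}.
\end{itemize}
\end{Th}

\begin{Rem}
Theorem 1.1 of \cite{ST} is the case of integer $l\ge2$. The wider range needs no
additional argument, and it includes well-posedness in $Q^s_\Om$ itself. The proof
gives $T=c/\rho$, where $c>0$ depends only on $\Om$, $l$ and $s$.
\end{Rem}

\noindent{\em The idea of the proof:}
We insert the factor $\jb{m}/(R+\jb{m})$ into the weight of the norm
$\|\cdot\|_{l,s}$ and prove the energy estimate with a constant independent of
$R\ge0$. For $R=0$ this is the usual a priori bound. For large $R$ it says that the
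high modes stay small. The low modes are controlled by the $L^2$ estimate for
differences. Together these give convergence of the Galerkin approximations and
continuous dependence, both in the full norm. Although the $\La_m$ may accumulate
at zero, the only division by $|\La_m|^2$ occurs in the pressure, where
incompressibility supplies two factors of $\La_m$ in the numerator.

\medskip

\noindent{\em Related work and discussion:}
The proof in \cite{ST}, which is the only earlier one we know of, follows the
Lagrangian method of Ebin and Marsden \cite{EM}. It constructs a group of
quasi-periodic diffeomorphisms, relying on the composition theorem of \cite{IKT},
and shows that \eqref{eq:euler} is equivalent to an analytic differential equation
on the tangent bundle of this group. None of this is needed below. We do share two
observations with \cite{ST}: writing $\Delta\pp$ as a double divergence removes the
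small denominators, and transport by a divergence free field preserves the mean
square. The Lagrangian method also yields the analyticity of particle trajectories
and of Fourier coefficients \cite[Corollaries 1.1 and 1.2]{ST}. These statements are
separate from the well-posedness theorem and we do not reprove them.

Our argument is a version of the classical energy method \cite{Kato,Temam,MB}, and
\eqref{eq:energy} is a weighted form of the commutator inequalities of Kato
\cite{Kato} and Kato and Ponce \cite{KP}. For quasi-periodic data on the line, energy
methods were applied to the Benjamin--Ono equation by Aitzhan and Ambrose \cite{AA}
and by Papenburg \cite{Pap}, and to water waves by Ifrim, Wilkening and Zhao
\cite{IWZ}. The last two papers use anisotropic Sobolev spaces, and \cite{Pap} uses
Galerkin approximations.

In the energy method, continuous dependence is usually obtained by comparison with
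smoother solutions, as in Bona and Smith \cite{BS}, or from Tao's frequency envelopes
\cite{Tao,IT}. Controlling high frequencies by propagating a slowly varying weight
is a known idea; see \cite{Tao} and Koch and Tzvetkov \cite{KT}. Our weighted norm is
equivalent to Peetre's $K$-functional of the pair $(Q^{l,s}_\Om,Q^{l,s+1}_\Om)$ at
$1/R$, so the argument is also related to the nonlinear interpolation theorem of
Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. Applying one explicit family of
weights to the Galerkin system lets us avoid dyadic decompositions, weak
compactness, comparison with smoother solutions, and a separate proof of continuity
in time. No result of the works cited here is used in the proof.

\medskip

\noindent{\em Organization of the paper:}
Section \ref{sec:weights} introduces the weights and proves the one lemma we need
about them. Section \ref{sec:euler} applies it to the Euler equation.

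\section{Weighted norms of quasi-periodic functions}\label{sec:weights}
Fix $s>M/2+1$ and $l\ge0$, and abbreviate $\|\cdot\|:=\|\cdot\|_{l,s}$. The letter
$C$ stands for positive constants that depend only on $\Om$, $l$ and $s$. We often
use that $\jb{\La_\xi}\le C\jb{\xi}$. We write
$(f,g)_{L^2}:=\sum_m(\wh f_m,\wh g_{-m})$ for the scalar product of $L^2(\T^M)$; here
$\wh g_{-m}$ is the complex conjugate of $\wh g_m$, because $g$ is real.

Since $\sum_m\jb{m}^{2-2s}<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:l1}
\sum_m\jb{\La_m}^r\jb{m}\,|\wh f_m|\le C\|f\|_{r,s}.
\end{equation}
For $r\ge-1$, every sequence with finite norm \eqref{eq:norm} is therefore summable.
So $Q^{r,s}_\Om$ is a Hilbert space whose elements are the sums of their absolutely
convergent Fourier series. For $r\ge0$ these series can be differentiated once term
by term, and the result still converges absolutely.

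\begin{Rem}\label{rem:same_spaces}
For integer $l\ge0$, the space $Q^{l,s}_\Om$ is defined in \cite{ST} by requiring
$\partial^\beta f\in Q^s_\Om$ for $|\beta|\le l$. Under either definition, repeated
termwise differentiation shows that $\partial^\beta f$ has the coefficients
$(i\La_m)^\beta\wh f_m$ for $|\beta|\le l$. As $\sum_{|\beta|\le l}|\La_m^\beta|^2$
is comparable to $\jb{\La_m}^{2l}$, the two definitions give the same space, with
equivalent norms.
\end{Rem}

For $R\ge0$ and $\xi\in\R^M$ set
\[
w_R(\xi):=\jb{\La_\xi}^l\,\frac{\jb{\xi}^{s+1}}{R+\jb{\xi}},\qquad
[f]_R:=\Big(\sum_m w_R(m)^2|\wh f_m|^2\Big)^{1/2}.
\]
Let $f\in Q^{l,s}_\Om$. Then $[f]_R\le[f]_0=\|f\|$ and, by dominated convergence,
\begin{equation}\label{eq:tail}
[f]_R\to0\quad\text{as }R\to\infty .
\end{equation}
Moreover, $w_0(m)\le CR^{l+s}$ if $\jb{m}\le R$, and $w_0(m)\le2w_R(m)$ otherwise.
Hence
\begin{equation}\label{eq:split}
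\|f\|\le CR^{l+s}\|f\|_{L^2}+2[f]_R .
\end{equation}

The transport term, the pressure and the commutator will all be estimated by the
same kernel,
\[
K_R(j,k):=\mu_{jk}\big(w_R(j+k)+w_R(k)\big),\qquad
\mu_{jk}:=\min\big(\jb{j},\jb{k}\big),\qquad j,k\in\Z^M .
\]

\begin{Lem}\label{lem:kernel}
For all $R\ge0$, $j,k\in\Z^M$ and $u,v\in Q^{l,s}_\Om$, with $C$ independent of $R$,
\begin{gather}
|\La_k|\,\big|w_R(j+k)-w_R(k)\big|\le CK_R(j,k),\label{eq:symbol}\\
\Big\|\sum_{j+k=m}K_R(j,k)\,|\wh u_j|\,|\wh v_k|\Big\|_{\ell^2_m}
\le C\big(\|u\|\,[v]_R+[u]_R\,\|v\|\big).\label{eq:convolution}
\end{gather}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Write $m=j+k$, $w=w_R$ and $g(y)=y^{s+1}/(R+y)$. For $y\ge1$ we have
\begin{equation}\label{eq:g}
0\le(\log g)'(y)\le(s+1)/y,
\end{equation}
and this is all that we use about $g$.

If $|k|\le|j|$ or $|\La_k|\le2|\La_j|$, then $|\La_k|\le C\mu_{jk}$ and
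\eqref{eq:symbol} is immediate. Otherwise $\mu_{jk}=\jb{j}$, and
$|\La_\xi|\ge|\La_k|/2>0$ for $\xi$ on the segment from $k$ to $m$. On this segment
\eqref{eq:g} gives
\[
|\nabla\log w(\xi)|\le\frac{C}{\jb{\La_\xi}}+\frac{s+1}{\jb{\xi}}
\le\frac{C}{\jb{\La_\xi}}\le\frac{C}{|\La_k|}.
\]
Thus $|\La_k|\,|\log w(m)-\log w(k)|\le C|j|$. Since
$|a-b|\le(a+b)|\log a-\log b|$ for $a,b>0$, we obtain \eqref{eq:symbol}.

By \eqref{eq:g}, $g$ is non-decreasing and $g(2y)\le2^{s+1}g(y)$. Also
$\jb{\La_m}\le2\jb{\La_j}\jb{\La_k}$. If $|j|\le|k|$, then $\jb{m}\le2\jb{k}$, so each
of $w(j)$, $w(k)$, $w(m)$ is at most $C\jb{\La_j}^lw(k)$. If $|k|\le|j|$, the same
holds with $j$ and $k$ exchanged. In both cases
\[
K_R(j,k)\le C\Big(\jb{\La_j}^l\jb{j}\,w(k)+w(j)\,\jb{\La_k}^l\jb{k}\Big).
\]
Now \eqref{eq:convolution} follows from Young's inequality
$\|a*b\|_{\ell^2}\le\|a\|_{\ell^1}\|b\|_{\ell^2}$ and \eqref{eq:l1}.
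\end{proof}

\section{Proof of Theorem \ref{th:euler}}\label{sec:euler}
Let $X$ be the closed subspace of divergence free fields in $Q^{l,s}_\Om$, that is,
of those $u$ with $(\wh u_j,\La_j)=0$ for all $j$. For $u,v\in X$ and $m=j+k$ we have
\begin{equation}\label{eq:div}
(\wh u_j,\La_m)=(\wh u_j,\La_k),\qquad(\wh v_k,\La_m)=(\wh v_k,\La_j),
\end{equation}
and hence
\begin{equation}\label{eq:transport}
\wh{(u\cdot\nabla v)}_m=i\sum_{j+k=m}(\wh u_j,\La_k)\,\wh v_k
=i\sum_{j+k=m}(\wh u_j,\La_m)\,\wh v_k .
\end{equation}
Let $p\in Q^s_\Om$ have mean value zero. By \eqref{eq:transport}, the $m$-th
coefficient of $u\cdot\nabla v+\nabla p$ is orthogonal to $\La_m$ for every $m$ if and
only if
\begin{equation}\label{eq:pressure}
\wh p_m=-\sum_{j+k=m}\frac{(\wh u_j,\La_m)(\wh v_k,\La_m)}{|\La_m|^2}
\quad\text{for all }m\ne0 .
\end{equation}
We take \eqref{eq:pressure} and $\wh p_0=0$ as the definition of $p(u,v)$, and set
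\[
B(u,v):=-u\cdot\nabla v-\nabla p(u,v).
\]

\begin{Lem}\label{lem:bounded}
The bilinear maps $p:X\times X\to Q^{l+1,s}_\Om$ and $B:X\times X\to Q^{l-1,s}_\Om$
are well defined and bounded.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
The coefficients $\wh p_m$ and $\wh p_{-m}$ are complex conjugate. The numerator in
\eqref{eq:pressure} has modulus at most $|\La_m|^2|\wh u_j||\wh v_k|$. By
\eqref{eq:div}, its modulus is also at most
$|\La_m|\min(|\La_j|,|\La_k|)\,|\wh u_j||\wh v_k|$. These two bounds and
\eqref{eq:transport} give
\[
(1+|\La_m|)\,|\wh p_m|+\jb{\La_m}^{-1}\big|\wh{(u\cdot\nabla v)}_m\big|
\le C\sum_{j+k=m}\mu_{jk}\,|\wh u_j|\,|\wh v_k| .
\]
Multiplying by $w_0(m)$ and using \eqref{eq:convolution} with $R=0$, we get
$\|p\|_{l+1,s}+\|u\cdot\nabla v\|_{l-1,s}\le C\|u\|\|v\|$. Finally,
$\|\nabla p\|_{l-1,s}\le\|p\|_{l+1,s}$.
\end{proof}

Let $W_R$ be the operator that multiplies the $m$-th Fourier coefficient by $w_R(m)$,
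so that $[u]_R=\|W_Ru\|_{L^2}$.

\begin{Lem}\label{lem:energy}
There is $C_0>0$, depending only on $\Om$, $l$ and $s$, such that for every $R\ge0$ and
every trigonometric polynomial $u\in X$,
\begin{equation}\label{eq:energy}
\big|\big(W_RB(u,u),W_Ru\big)_{L^2}\big|\le C_0\|u\|\,[u]_R^2 .
\end{equation}
Moreover, for all $u,v\in X$,
\begin{equation}\label{eq:difference}
\big|\big(B(u,u)-B(v,v),u-v\big)_{L^2}\big|\le C\|v\|\,\|u-v\|_{L^2}^2 .
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
The $m$-th coefficient of a gradient is parallel to $\La_m$, so the pressure
contributes to neither scalar product. Next, for $u,z\in X$,
\begin{equation}\label{eq:skew}
(u\cdot\nabla z,z)_{L^2}=i\sum_{j+k+q=0}(\wh u_j,\La_k)(\wh z_k,\wh z_q)=0 .
\end{equation}
Indeed, the sum converges absolutely by \eqref{eq:l1}, and it changes sign when $k$ and
$q$ are exchanged, because $(\wh u_j,\La_k+\La_q)=-(\wh u_j,\La_j)=0$.

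To prove \eqref{eq:energy}, take $z=W_Ru$, which lies in $X$ since $w_R$ is real and
even. By \eqref{eq:skew}, the left side of \eqref{eq:energy} equals
$|(h,W_Ru)_{L^2}|$, where
\[
h:=W_R(u\cdot\nabla u)-u\cdot\nabla W_Ru,\qquad
\wh h_m=i\sum_{j+k=m}(\wh u_j,\La_k)\big(w_R(m)-w_R(k)\big)\,\wh u_k .
\]
Lemma \ref{lem:kernel} gives $\|h\|_{L^2}\le C\|u\|\,[u]_R$, and \eqref{eq:energy}
follows.

To prove \eqref{eq:difference}, take $z=u-v$ and write
$u\cdot\nabla u-v\cdot\nabla v=u\cdot\nabla z+z\cdot\nabla v$. The first term drops out
by \eqref{eq:skew}. For the second, Young's inequality and \eqref{eq:l1} give
$\|z\cdot\nabla v\|_{L^2}\le\|z\|_{L^2}\sum_k|\La_k||\wh v_k|\le C\|z\|_{L^2}\|v\|$.
\end{proof}

For an integer $N\ge1$ let $\Pi_N$ be the projection onto the modes $|m|\le N$. Given
$u_0\in X$, define the {\em Galerkin approximation} $u^N$ as the maximal solution of
\begin{equation}\label{eq:galerkin}
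\dot u^N=\Pi_NB(u^N,u^N),\qquad u^N(0)=\Pi_Nu_0 .
\end{equation}
By the choice of $p$, this is an ordinary differential equation with a quadratic right
side in the finite-dimensional space $\Pi_NX$. From now on we fix $\rho>0$ and
\[
T:=\frac{1}{2C_0\rho},
\]
and we write $C_\rho$ for constants that depend only on $\rho$, $\Om$, $l$ and $s$.

\begin{Prop}\label{prop:main}
Let $u_0,v_0\in X_\rho$ and $N'\ge N\ge1$. Then the corresponding Galerkin
approximations $u^N$ and $v^{N'}$ exist on $[-T,T]$, and for every $R\ge1$,
\begin{equation}\label{eq:main}
\sup_{|t|\le T}\big\|u^N(t)-v^{N'}(t)\big\|
\le C_\rho R^{l+s}\Big(\|u_0-v_0\|+\frac1N\Big)+12\,[u_0]_R .
\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The projection $\Pi_N$ is orthogonal in $L^2$ and commutes with $W_R$. So
\eqref{eq:energy} gives, for all $R\ge0$,
\[
\Big|\frac{d}{dt}[u^N]_R^2\Big|\le2C_0\|u^N\|\,[u^N]_R^2 .
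\]
For $R=0$ this yields $\|u^N(t)\|\le\rho/(1-C_0\rho|t|)\le2\rho$ as long as $|t|\le T$.
In particular, $u^N$ exists on $[-T,T]$. For general $R$, Gronwall's inequality then
gives
\begin{equation}\label{eq:high}
[u^N(t)]_R\le e^{2C_0\rho T}[u_0]_R\le3\,[u_0]_R,\qquad|t|\le T .
\end{equation}
The same bounds hold for $v^{N'}$, with $v_0$ in place of $u_0$.

Put $z:=u^N-v^{N'}$. Since $s>2$, we have $\jb{m}\le C\jb{\La_m}^{l-1}\jb{m}^s$, and
so $\|f-\Pi_Nf\|_{L^2}\le CN^{-1}\|f\|_{l-1,s}$. Together with Lemma \ref{lem:bounded},
this shows that
\[
\big\|\dot z-B(u^N,u^N)+B(v^{N'},v^{N'})\big\|_{L^2}\le\frac{C_\rho}{N},\qquad
\|z(0)\|_{L^2}\le\|u_0-v_0\|+\frac{C_\rho}{N}.
\]
By \eqref{eq:difference},
$\big|\frac{d}{dt}\|z\|_{L^2}^2\big|\le C_\rho\big(\|z\|_{L^2}^2+N^{-2}\big)$.
Gronwall's inequality and \eqref{eq:high} now give, for $|t|\le T$,
\begin{align*}
\|z(t)\|_{L^2}&\le C_\rho\big(\|u_0-v_0\|+N^{-1}\big),\\
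[z(t)]_R&\le3[u_0]_R+3[v_0]_R\le6[u_0]_R+3\|u_0-v_0\|.
\end{align*}
Inserting these two bounds into \eqref{eq:split} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler}]
{\em Existence and the pressure.} Take $v_0=u_0$ in \eqref{eq:main}. By
\eqref{eq:tail}, the right side is as small as we wish if first $R$ and then $N$ is
chosen large. Hence $(u^N)$ is a Cauchy sequence in $C([-T,T],X)$. Let $u$ be its
limit. By Lemma \ref{lem:bounded}, $B(u^N,u^N)\to B(u,u)$ in
$C([-T,T],Q^{l-1,s}_\Om)$. Integrating \eqref{eq:galerkin} in time and passing to the
limit in each Fourier coefficient, we find
\[
u(t)=u_0+\int_0^tB\big(u(\tau),u(\tau)\big)\,d\tau .
\]
So $u$ belongs to the class \eqref{eq:class} and solves \eqref{eq:euler} with
$\pp=p(u,u)$. This pressure has mean value zero, and it lies in
$C([-T,T],Q^{l+1,s}_\Om)$ by Lemma \ref{lem:bounded}.

\smallskip

{\em Uniqueness.} Let $v$ be any solution as in (i) with $v(0)=u_0$. Then $v(t)\in X$,
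so the $m$-th coefficient of $v_t$ is orthogonal to $\La_m$ for every $m$. By
\eqref{eq:euler} and the characterization \eqref{eq:pressure}, the pressure of $v$ is
$p(v,v)$. Thus $v_t=B(v,v)$, and \eqref{eq:difference} gives
\[
\Big|\frac{d}{dt}\|u-v\|_{L^2}^2\Big|\le C\|v\|\,\|u-v\|_{L^2}^2 .
\]
As $\|v\|$ is bounded on $[-T,T]$, Gronwall's inequality shows that $v=u$.

\smallskip

{\em Continuous dependence.} Let $u$ and $v$ be the solutions with data
$u_0,v_0\in X_\rho$. Letting $N=N'\to\infty$ in \eqref{eq:main}, we obtain
\[
\sup_{|t|\le T}\|u(t)-v(t)\|\le C_\rho R^{l+s}\|u_0-v_0\|+12\,[u_0]_R,\qquad R\ge1 .
\]
Let $v_0\to u_0$ and then $R\to\infty$. By \eqref{eq:tail}, $v\to u$ in
$C([-T,T],Q^{l,s}_\Om)$. By Lemma \ref{lem:bounded}, also $v_t=B(v,v)\to B(u,u)=u_t$ in
$C([-T,T],Q^{l-1,s}_\Om)$.
\end{proof}

\end{document}
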